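\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frj}{\mathfrak{j}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
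\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\aord}{\overline{\operatorname{ord}}}

\title[Symbolic powers on log terminal singularities]
{Sharp Bounds for Symbolic Powers on Log Terminal Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

The purpose of this paper is to show that the symbolic powers of all
ideals on a log terminal singularity are controlled by the normalized
volume of the singularity, with the best possible constant.

Let $x$ be a closed point of a complex Kawamata log terminal (klt) pair
$(X,\Delta)$ of dimension $d\geq1$, and let $(R,\frm)$ be the local ring
of $X$ at $x$. The \textit{normalized volume} of Li \cite{Li} is
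\[
\nvol(x,X,\Delta)\ =\ \inf_v\ A_{X,\Delta}(v)^d\cdot\vol(v),
\]
where $v$ runs over the real valuations centered at $x$ whose log
discrepancy $A_{X,\Delta}(v)$ is finite. We work with the
\textit{volume density}
\[
\theta\ =\ \nvol(x,X,\Delta)/d^d .
\]
This is a real number in $(0,1]$. When $\Delta=0$ it equals $1$ at a
smooth point, and $1/|G|$ at the quotient of a smooth point by a finite
group $G$ acting freely in codimension one; see \cite{LLX}, \cite{XZ}.

Given a non-zero proper ideal $I\subseteq R$, its \textit{symbolic
powers} are
\[
I^{(m)}\ =\ \bigcap_{P\in\Ass(R/I)}\big(I^mR_P\cap R\big),
\]
and its \textit{big height} is the largest height of an associated
prime. A bar over an ideal denotes integral closure. Our main result is
the following.

\begin{introthm}\label{A}
Let $I\subseteq R$ be an ideal of big height $h$, and let $m,n$ be
positive integers. Then
\[
I^{(m)}\ \subseteq\ \overline{I^n}
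\qquad\text{whenever}\quad m\ \geq\ hn/\theta .
\]
Consequently $I^{(m)}\subseteq I^n$ whenever $m\geq h(n+d-1)/\theta$.
\end{introthm}

\noindent The first inclusion is optimal. For every $d\geq 2$ and every
$r\geq2$ there is a $d$-dimensional singularity with $\theta=1/r$, and a
height one prime $P$ on it, such that
$P^{(rn)}\not\subseteq\overline{P^{n+1}}$ for all $n$; see Example
\ref{sharp}.

At a smooth point, Ein, Lazarsfeld and Smith \cite{ELS1} and Hochster
and Huneke \cite{HH2} proved that $I^{(hn)}\subseteq I^n$. The problem of
finding the right replacement for this bound on a singular variety has
been studied ever since. Uniform but ineffective bounds were obtained for
isolated singularities in \cite{HKV}, and for strongly $F$-regular rings
by Polstra \cite{Pol}, who proposed the klt case. Effective bounds were
found for special classes, such as the diagonally $F$-regular rings of
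\cite{CRS}.

The closest earlier result is due to Luo and Polstra
\cite[Theorem 4.3]{LP}. For strongly $F$-regular rings, and for complex
singularities of klt type, they obtain
\begin{equation}\label{LPbound}
I^{(m)}\ \subseteq\ \overline{I^{\lfloor sm/h\rfloor}} .
\end{equation}
Here $s$ is the $F$-signature, which in the complex case is understood
through reduction modulo $p$. Trung and Truong \cite[Corollary B]{TT}
show that the $F$-signatures of the reductions have lower limit at least
$\theta/d!$. In terms of the volume, this route therefore requires $m$ to
be about $d!\cdot hn/\theta$. A conjecture of Zhuang, discussed in
\cite[\S1]{TT}, predicts that $\theta/d!$ can be replaced by $\theta$.
Theorem \ref{A} proves unconditionally the containment to which that
conjecture would lead, and so removes the factor $d!$. We do not prove
Zhuang's conjecture itself, and our argument makes no use of
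$F$-signatures.

In the smooth case one compares symbolic and ordinary powers by means of
the subadditivity theorem for multiplier ideals \cite{DEL}, which fails
already on surface quotient singularities. We deduce Theorem \ref{A} from
a substitute for it. Write $\JJ(\fra^c)\subseteq R$ for the multiplier
ideal of $\fra$ with exponent $c$ on the pair $(X,\Delta)$.

\begin{introthm}\label{B}
Let $\fra\subseteq R$ be a non-zero ideal and $c>0$ a rational number.
Then
\[
\theta\cdot\nu\big(\JJ(\fra^c)\big)\ \leq\ c\cdot\nu(\fra)
\]
for every real valuation $\nu$ of the fraction field that is non-negative
on $R$.
\end{introthm}

\noindent For $\theta=1$ this is the familiar fact that a multiplier
ideal is less singular than the data defining it. Takagi's subadditivity
formula \cite{Tak} gives an inequality of this kind on singular
varieties, with an additive error involving the Jacobian ideal. Theorem
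\ref{B} has no additive error, which is what uniformity in $I$ requires.

Taking $c$ to be a log canonical threshold, we obtain the sharp form of
the Skoda and Izumi inequalities of \cite[\S3]{Li}. Let
$\aord(f)=\lim_k\ord_\frm(f^k)/k$ be the asymptotic order of vanishing of
$f$ at $x$.

\begin{introcor}\label{C}
For every non-zero $f\in\frm$ and every real valuation $v$ centered at
$x$,
\[
\lct(f)\ \geq\ \frac{\theta}{\aord(f)}
\qquad\text{and}\qquad
v(f)\ \leq\ \frac{A_{X,\Delta}(v)}{\theta}\cdot\aord(f).
\]
\end{introcor}

Lower bounds for $\theta$ are often available for global reasons. For
instance, on a K-semistable Fano variety the anticanonical degree alone
controls all symbolic powers.

\begin{introcor}\label{D}
Let $X$ be a K-semistable $\QQ$-Fano variety of dimension $d$, and let
$\II\neq0$ be an ideal sheaf whose associated subvarieties have
codimension at most $h$. Then
\[
\II^{(m)}\ \subseteq\ \overline{\II^n}
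\qquad\text{whenever}\quad
m\ \geq\ \frac{(d+1)^d}{(-K_X)^d}\cdot hn .
\]
\end{introcor}

It is enough to prove Theorem \ref{B} for a single function $f$, and to
test it on arcs $\gamma:C\to X$. From $f$ and the symbolic powers of the
ideal of the graph of $\gamma$ we build a graded family of ideals on
$X\times C$. Slicing it along the fiber $X$ gives graded families
$\frc_\bullet(y)$ in $R$, one for each real $y>0$. Their volumes are
bounded above in terms of the order of $f$ along $\gamma$. On the other
hand, if $\JJ(f^c)$ vanishes to high order along $\gamma$, then inversion
of adjunction shows that their log canonical thresholds are small. The
normalized volume prevents volume and threshold from being small
together, and this gives the theorem.

In \S1 we collect what is needed about volumes and multiplier ideals. The
volume estimate is proved in \S2, and Theorem \ref{B} in \S3. In \S4 we
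deduce the remaining statements, show that they are sharp, and prove the
analogue of Theorem \ref{A} in positive characteristic.

\section{Volumes and Multiplier Ideals}

This section fixes notation and records the results that we quote. It
also contains two lemmas on multiplier ideals. These are known, but their
proofs are short enough to include.

\subsection{Volumes of graded families}

Let $(R,\frm)$ be the local ring of a closed point on a $d$-dimensional
variety over an algebraically closed field. We write $e(\frc)$ for the
multiplicity of an $\frm$-primary ideal, and set $e(R)=0$. The Minkowski
inequality of Teissier and Rees--Sharp \cite{RS} states that
\begin{equation}\label{mink}
e(\frc\,\frc')^{1/d}\ \leq\ e(\frc)^{1/d}+e(\frc')^{1/d}
\end{equation}
for ideals of finite colength.

A \textit{graded family} is a sequence of ideals $\frc_\bullet$ with
$\frc_0=R$ and $\frc_m\frc_{m'}\subseteq\frc_{m+m'}$. If every $\frc_m$
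has finite colength, then the two limits
\begin{equation}\label{volmult}
\vol(\frc_\bullet)\ :=\
\lim_{m\to\infty}\frac{\length(R/\frc_m)}{m^d/d!}
\ =\ \lim_{m\to\infty}\frac{e(\frc_m)}{m^d}
\end{equation}
exist and agree. The volume, its comparison with multiplicities, and the
use of that comparison to transfer (\ref{mink}) to graded families
originate with Ein, Lazarsfeld and Smith \cite{ELS2} and Musta\c{t}\u{a}
\cite{Mus1}. For (\ref{volmult}) in the present generality see
\cite[Theorem 3.8]{LM} and \cite{Cut}. We allow $\frc_m=R$ for some
$m\geq1$; in that case the colengths are bounded and both limits are
zero.

\subsection{Multiplier ideals on klt pairs}

In the rest of this section the ground field is the field of complex
numbers. A \textit{pair} $(X,\Delta)$ consists of a normal variety and an
effective $\QQ$-divisor such that $K_X+\Delta$ is $\QQ$-Cartier. Let
$\fra$ be a non-zero ideal sheaf, and let $\mu:Y\to X$ be a log
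resolution of $\Delta$ and $\fra$, with $\fra\OO_Y=\OO_Y(-F)$. For
rational $c>0$,
\[
\JJ(\fra^c)\ =\
\mu_*\OO_Y\big(\lceil K_Y-\mu^*(K_X+\Delta)-cF\rceil\big);
\]
see \cite[Chapter 9]{PAG}. All our pairs are klt, that is,
$\JJ(\OO_X)=\OO_X$. We pass freely between ideals of a local ring and
ideal sheaves on a small affine neighborhood. It is clear from the
definition that $\JJ(g)=(g)$ for a non-zero function $g$. It is also
clear that $\JJ(\fra^c)\subseteq\JJ(\frb^{c'})$ if
$c\,\nu(\fra)\geq c'\nu(\frb)$ for all valuations $\nu$ that are
non-negative on the local ring in question.

The log canonical threshold $\lct(\fra)$ of a non-zero proper ideal of
$R=\OO_{X,x}$ is the least $c$ such that $\JJ(\fra^c)\neq R$. The only
property of the normalized volume used in the proof of Theorem \ref{B} is
Liu's formula (\cite[Theorem 27]{Liu}, \cite[Theorem 2.6]{LLX}):
\begin{equation}\label{liu}
\theta\, d^d\ =\ \inf\big\{\lct(\frc)^d\,e(\frc)\ \big|\
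\frc\text{ is $\frm$-primary}\big\}.
\end{equation}

The first lemma is a weak form of Musta\c{t}\u{a}'s summation theorem
\cite{Mus2}, which was extended to singular varieties in \cite{Tak} and
\cite{JM}.

\begin{lemma}\label{sum}
For non-zero ideals $\fra,\frb$ and positive rational numbers
$\alpha,\beta$,
\[
\JJ\big((\fra+\frb)^{\alpha+\beta}\big)\ \subseteq\
\JJ(\fra^\alpha)+\JJ(\frb^\beta).
\]
\end{lemma}

\begin{proof}
Let $\mu:Y\to X$ be a common log resolution of $\Delta$, $\fra$, $\frb$
and $\fra+\frb$. Write
\[
(\fra+\frb)\OO_Y=\OO_Y(-E),\quad
\fra\OO_Y=\OO_Y(-E-A),\quad
\frb\OO_Y=\OO_Y(-E-B).
\]
Then $A$ and $B$ are effective and disjoint. For a $\QQ$-divisor $G$ put
\[
\FF(G)=\OO_Y\big(\lceil K_Y-\mu^*(K_X+\Delta)-(\alpha+\beta)E-G\rceil\big).
\]
The sequence
\[
0\to\FF(\alpha A+\beta B)\to\FF(\alpha A)\oplus\FF(\beta B)\to\FF(0)\to0
\]
is exact, as one checks separately off $A$ and off $B$. The divisor
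$-\alpha(E+A)-\beta(E+B)$ is $\mu$-nef, so $R^1\mu_*$ of the first term
vanishes by the relative Kawamata--Viehweg theorem. Hence $\mu_*\FF(0)$
is the sum of $\mu_*\FF(\alpha A)\subseteq\JJ(\fra^\alpha)$ and
$\mu_*\FF(\beta B)\subseteq\JJ(\frb^\beta)$.
\end{proof}

The second lemma is the part of the argument of \cite{ELS1} that survives
on a singular variety.

\begin{lemma}\label{skoda}
If $I\subseteq R$ has big height $h$ and $0\neq f\in I^{(m)}$, then
$\JJ(f^{h/m})\subseteq I$.
\end{lemma}

\begin{proof}
The inclusion may be checked after localizing at each associated prime
$P$ of $I$. The ring $R_P$ has dimension at most $h$ and an infinite
residue field. So $IR_P$ has a reduction generated by $h$ non-zero
elements $g_1,\dots,g_h\in I$, repetitions being allowed
\cite[Chapter 8]{HS}. Since $f\in I^mR_P$,
\[
\JJ(f^{h/m})R_P\ \subseteq\ \JJ\big((g_1,\dots,g_h)^h\big)R_P .
\]
By Lemma \ref{sum} and induction, the right side is contained in
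$\sum_i\JJ(g_i)R_P\subseteq IR_P$.
\end{proof}

\section{The Graph of an Arc}

In this section the ground field is algebraically closed of any
characteristic. We fix a closed point $x$ on a normal variety $X$ of
dimension $d\geq1$, with local ring $(R,\frm)$. Our goal is the volume
estimate of Proposition \ref{upper}.

\subsection{Arcs}

\begin{definition}
An \textit{arc} is a morphism $\gamma:C\to X$ from a smooth curve,
together with a closed point $o\in C$ mapping to $x$. For $g\in R$ we
write $\gamma(g)$ for the order of vanishing of $\gamma^*g$ at $o$, and
similarly for ideals. Given $0\neq f\in\frm$, the arc is
\textit{admissible for $f$} if the generic point of $C$ maps into the
smooth locus of $X$ and $\gamma(f)<\infty$.
\end{definition}

We need the curve criterion for integral dependence in the following
form.

\begin{lemma}\label{curve}
Let $0\neq f\in\frm$, let $\frj\subseteq R$ be a non-zero ideal, and let
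$\alpha>0$. Suppose that $\gamma(f)\geq\alpha\,\gamma(\frj)$ for every arc
admissible for $f$. Then $f^k\in\overline{\frj^n}$ for all positive
integers $k,n$ with $n\leq\alpha k$.
\end{lemma}

\begin{proof}
Shrink $X$, and let $Y\to X$ be a proper birational morphism with $Y$
normal, on which both $\frj$ and $(f^k)+\frj^n$ become invertible. Suppose
that $f^k\notin\overline{\frj^n}$. Then there is a closed point $z\in Y$
over $x$ with $f^k\notin\frj^n\OO_{Y,z}$. Let $g$ generate
$\frj^n\OO_{Y,z}$. The principal ideal $(f^k,g)$ is generated by $f^k$ or
by $g$, and hence by $f^k$. So $g/f^k$ is regular and vanishes at $z$.

Choose an irreducible curve through $z$ that meets the preimage of
$X_{\rm sm}\setminus\{f=0\}$. Its normalization gives an admissible arc
with $n\gamma(\frj)>k\gamma(f)$, contrary to hypothesis.
\end{proof}

\subsection{A graded family and its slices}\label{family}

Fix $0\neq f\in\frm$, an arc $\gamma$ admissible for $f$, and a rational
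number $c>0$. Let $V=\OO_{C,o}$, with uniformizer $t$, and let $S$ be the
local ring of $X\times C$ at $(x,o)$. Thus $S$ contains $R$ and $V$, and
$S/tS=R$.

Let $\frp\subseteq S$ be the ideal of the graph of $\gamma$, so that
$S/\frp=V$. By admissibility $S_\frp$ is a regular local ring of
dimension $d$, and $f\notin\frp$. Set
\[
\frb_m\ =\sum_{\substack{i,k\geq0\\ i+k/c\,\geq\, m}}\frp^{(i)}f^k
\ \subseteq\ S .
\]
This is a graded family of ideals of finite colength. For each real
$y>0$, define its \textit{slice at $y$} by
\[
\frc_m(y)\ =\ \text{the image of }
\big(\frb_m:t^{\lfloor my\rfloor}\big)\text{ in }S/tS=R .
\]
These ideals have finite colength, and they increase with $y$. Since
\begin{equation}\label{colon}
(\frb_m:t^j)\,(\frb_{m'}:t^{j'})\ \subseteq\ (\frb_{m+m'}:t^{j+j'}),
\end{equation}
each $\frc_\bullet(y)$ is a graded family in $R$.

\begin{proposition}\label{upper}
For every $y>0$,
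\[
\vol\big(\frc_\bullet(y)\big)\ \leq\
\Big(\frac{d}{d+1}\Big)^d\cdot\frac{c\,\gamma(f)}{(d+1)\,y}.
\]
\end{proposition}

\begin{proof}
Put $W(y)=\vol(\frc_\bullet(y))^{1/d}$. This is a non-increasing function
of $y$. We first bound the integral of $W^d$, and then use convexity to
bound its values.

Filter $S/\frb_m$ by the images of the ideals $f^kS$. The image is zero
when $k\geq cm$. For $k<cm$, the $k$-th graded piece is a quotient of
$S/(\frp^{(i)}+fS)$ with $i=\lceil m-k/c\rceil$. The ring $S/\frp^{(i)}$
has dimension one and $f$ is a non-zerodivisor on it. So the
associativity formula for multiplicities gives
\begin{align*}
\length\big(S/(\frp^{(i)}+fS)\big)
&=\length\big(S_\frp/\frp^iS_\frp\big)\cdot\length(V/fV)\\
&=\binom{i+d-1}{d}\,\gamma(f).
\end{align*}
Summing over $0\leq k<cm$, we find that
\begin{equation}\label{colength}
\length(S/\frb_m)\ \leq\ c\,\gamma(f)\,\frac{m^{d+1}}{(d+1)!}+O(m^d).
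\end{equation}
Now filter $S/\frb_m$ by the powers of $t$ instead. The $j$-th graded
piece is $S/((\frb_m:t^j)+tS)$, and therefore
\[
\length(S/\frb_m)\ =\ m\int_0^\infty\length\big(R/\frc_m(y)\big)\,dy .
\]
Divide by $m^{d+1}/d!$. By (\ref{colength}) and Fatou's lemma,
\begin{equation}\label{integral}
\int_0^\infty W(y)^d\,dy\ \leq\ \frac{c\,\gamma(f)}{d+1}.
\end{equation}

Next, (\ref{colon}) shows that
$\frc_m(y_1)\,\frc_m(y_2)\subseteq\frc_{2m}\big((y_1+y_2)/2\big)$.
Applying (\ref{mink}) and (\ref{volmult}), we get
\[
2\,W\Big(\frac{y_1+y_2}{2}\Big)\ \leq\ W(y_1)+W(y_2).
\]
Being monotone and midpoint convex, $W$ is convex on $(0,\infty)$.

Fix $y_0>0$ and put $W_0=W(y_0)$; we may assume that $W_0>0$. By
convexity there is a number $\sigma\geq0$ such that
$W(y)\geq W_0+\sigma(y_0-y)$ for all $y>0$. In fact $\sigma>0$, because
$W^d$ is integrable. Integrating over the interval on which this linear
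function is positive,
\[
\int_0^\infty W(y)^d\,dy\ \geq\
\frac{(W_0+\sigma y_0)^{d+1}}{(d+1)\,\sigma}
\ \geq\ \Big(\frac{d+1}{d}\Big)^d\,W_0^d\,y_0 .
\]
The second step is the inequality of arithmetic and geometric means,
applied to $\sigma y_0$ and $d$ copies of $W_0/d$. Comparing with
(\ref{integral}) finishes the proof.
\end{proof}

\section{The Order of Vanishing of a Multiplier Ideal}

We return to a complex klt pair $(X,\Delta)$ and prove Theorem \ref{B}.
Keep the notation of \S\ref{family}, and set
\[
b\ =\ \gamma\big(\JJ(f^c)\big).
\]
This is finite, since $\JJ(f^c)$ contains a power of $f$. We write
$\JJ_S$ for multiplier ideals in $S$, taken on the klt pair
$(X\times C,\Delta\times C)$. The plan is to bound a multiplier ideal of
$\frb_m$ from above, and then to pass to the slices.

\begin{lemma}\label{contain}
For every $m\geq1$,
\[
\JJ_S\big(\frb_m^{(d+1)/m}\big)\ \subseteq\ \frp+t^bS .
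\]
\end{lemma}

\begin{proof}
Choose a positive multiple $M$ of $m!$ such that $cM$ is an integer, and
let $\frq=\frp^{(M)}+f^{cM}S$. Let $\nu$ be a valuation that is
non-negative on $S$. For $1\leq i\leq m$ we have
$(\frp^{(i)})^{M/i}\subseteq\frq$, so $\nu(\frp^{(i)})\geq i\,\nu(\frq)/M$.
Likewise $\nu(f^k)\geq(k/c)\,\nu(\frq)/M$. The terms with $i\leq m$
already generate $\frb_m$, and it follows that
\[
\nu(\frb_m)/m\ \geq\ \nu(\frq)/M .
\]
Together with Lemma \ref{sum}, this gives
\[
\JJ_S\big(\frb_m^{(d+1)/m}\big)\ \subseteq\
\JJ_S\big(\frq^{(d+1)/M}\big)\ \subseteq\
\JJ_S\big((\frp^{(M)})^{d/M}\big)+\JJ_S(f^c).
\]

The order valuation of the regular local ring $S_\frp$ has log
discrepancy at most $d$, and takes the value $M$ on $\frp^{(M)}$. Hence
the first summand lies in $\frp$. The second equals $\JJ(f^c)S$, because
the product of a log resolution with $C$ is again a log resolution.
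Finally $\frp+\JJ(f^c)S=\frp+t^bS$, by the definition of $b$.
\end{proof}

\begin{proposition}\label{threshold}
Suppose that $0<y<b/(d+1)$. Then for every $m\geq1$ the ideal
$\frc_m(y)$ is $\frm$-primary, and
\[
\lct\big(\frc_m(y)\big)\ \leq\ \frac{d+1}{m}.
\]
\end{proposition}

\begin{proof}
Put $\lambda=(d+1)/m$, $j=\lfloor my\rfloor$ and $\frd=(\frb_m:t^j)$. By
hypothesis $j\lambda<b$. Both assertions follow once we know that
$\JJ(\frc_m(y)^\lambda)\neq R$, so assume the contrary.

Let $H=X\times\{o\}$, the divisor of $t$. Fix an integer $N>\lambda$, let
$D_1,\dots,D_N$ be the divisors of general linear combinations of a set
of generators of $\frd$, and put
\[
B=\frac{\lambda}{N}(D_1+\dots+D_N).
\]
The restrictions of the $D_i$ to $H=X$ are cut out by general linear
combinations of generators of $\frc_m(y)$. By our assumption, and
Bertini's theorem on a log resolution, the pair $(X,\Delta+B|_H)$ is klt
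near $x$. Inversion of adjunction for the normal Cartier divisor $H$
\cite[Theorem 5.50]{KM} then shows that
$(X\times C,\ \Delta\times C+B+H)$ is purely log terminal near $(x,o)$.

Lowering the coefficient of $H$ from $1$ to the fractional part of
$j\lambda$ gives a klt pair. Since each $D_i$ is defined by an element of
$\frd$, we conclude that
\[
t^{\lfloor j\lambda\rfloor}\ \in\ \JJ_S\big((t^j\frd)^\lambda\big)
\ \subseteq\ \JJ_S\big(\frb_m^\lambda\big).
\]
By Lemma \ref{contain}, $t^{\lfloor j\lambda\rfloor}\in\frp+t^bS$. Reducing
modulo $\frp$ gives $\lfloor j\lambda\rfloor\geq b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We first show that in the situation above,
\begin{equation}\label{arcineq}
\theta\cdot\gamma\big(\JJ(f^c)\big)\ \leq\ c\cdot\gamma(f).
\end{equation}
We may assume that $b>0$. Fix $0<y<b/(d+1)$. By Proposition
\ref{threshold} and (\ref{liu}),
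\[
\theta\,d^d\ \leq\ \Big(\frac{d+1}{m}\Big)^d e\big(\frc_m(y)\big)
\]
for all $m$. Let $m\to\infty$, and use (\ref{volmult}) and Proposition
\ref{upper}:
\[
\theta\,\Big(\frac{d}{d+1}\Big)^d\ \leq\ \vol\big(\frc_\bullet(y)\big)
\ \leq\ \Big(\frac{d}{d+1}\Big)^d\,\frac{c\,\gamma(f)}{(d+1)\,y}.
\]
As $y$ increases to $b/(d+1)$, this becomes (\ref{arcineq}).

Now let $\fra$ and $\nu$ be as in the theorem. Choose a non-zero
$f\in\fra$ with $\nu(f)=\nu(\fra)$, and put $\frj=\JJ(f^c)$. Since
$\frj\subseteq\JJ(\fra^c)$, it suffices to prove that
$\theta\,\nu(\frj)\leq c\,\nu(f)$. If $f$ is a unit then $\frj=R$, and
this is clear. Otherwise (\ref{arcineq}) allows us to apply Lemma
\ref{curve} with $\alpha=\theta/c$. We get
$k\,\nu(f)\geq\lfloor\alpha k\rfloor\,\nu(\frj)$ for all large $k$, and
the theorem follows on letting $k\to\infty$.
\end{proof}

\section{Symbolic Powers and Other Consequences}

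We now deduce the remaining statements of the Introduction and discuss
their sharpness. We then carry the argument over to positive
characteristic.

\subsection{Proofs of the applications}

\begin{proof}[Proof of Theorem \ref{A}]
Let $0\neq f\in I^{(m)}$ with $m\geq hn/\theta$, and let $\nu$ be a real
valuation that is non-negative on $R$. By Lemma \ref{skoda} and Theorem
\ref{B},
\[
\theta\,\nu(I)\ \leq\ \theta\,\nu\big(\JJ(f^{h/m})\big)
\ \leq\ \frac hm\,\nu(f).
\]
Thus $\nu(f)\geq n\,\nu(I)$, and $f\in\overline{I^n}$ by the valuative
criterion for integral closure \cite[Chapter 6]{HS}.

For the second statement, recall that klt singularities are rational
\cite[Theorem 5.22]{KM}. The Brian\c{c}on--Skoda theorem of Lipman and
Teissier \cite{LT} therefore gives $\overline{I^{n+d-1}}\subseteq I^n$.
\end{proof}

\begin{remark}
For $n\geq2$ one has $n+d-1\leq n(d+1)/2$. Hence $I^{(Nn)}\subseteq I^n$
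for all $n\geq1$, where
\[
N=\Big\lceil\frac{h(d+1)}{2\theta}\Big\rceil .
\]
Since $h\leq d$, this gives one explicit multiplier valid for all ideals
of $R$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C}]
The number $c=\lct(f)$ is rational, and $\JJ(f^c)\subseteq\frm$. By
Theorem \ref{B}, $\nu(f)/\nu(\frm)\geq\theta/c$ for each Rees valuation
$\nu$ of $\frm$. By Rees's theorem \cite[Chapter 10]{HS}, the minimum of
these ratios is $\aord(f)$. This proves the first inequality. The second
follows because $\lct(f)\leq A_{X,\Delta}(v)/v(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Liu \cite{Liu} proved that
\[
(-K_X)^d\ \leq\ \Big(1+\frac1d\Big)^d\,\nvol(x,X)
\]
at every closed point $x$ of a K-semistable $\QQ$-Fano variety. So
$\theta\geq(-K_X)^d/(d+1)^d$ at every closed point, and we apply Theorem
\ref{A} to each stalk of $\II$ that is a proper ideal.
\end{proof}

\subsection{Sharpness}

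\begin{example}\label{sharp}
Let $d,r\geq2$, and let $X$ be the quotient of $\A^d$ by the cyclic group
of order $r$ acting on the coordinates $z_1,\dots,z_d$ with weights
$(1,-1,0,\dots,0)$. Let $x$ be the image of the origin, and take
$\Delta=0$. By the finite degree formula of \cite{XZ}, $\theta=1/r$.

Put $f=z_1^r$ and $P=(z_1^r,z_1z_2)\subseteq R$. Then $P$ is a prime of
height one, along which $f$ vanishes to order $r$. Let $\nu$ be the
monomial valuation with $\nu(z_1)=1$ and $\nu(z_i)=r$ for $i\geq2$. Then
\[
\nu(f)=\nu(P)=\nu(\frm)=r .
\]
This has three consequences.
\begin{itemize}
\item[(i).] The element $f^n$ lies in $P^{(rn)}$ but not in
$\overline{P^{n+1}}$. So the inclusion $P^{(rn)}\subseteq\overline{P^n}$
given by Theorem \ref{A} is best possible for every $n$.
\item[(ii).] Since $\JJ(f^{1/r})\subseteq P$, equality holds in Theorem
\ref{B} for $\fra=(f)$ and $c=1/r$.
\item[(iii).] We have $\aord(f)=1$ and $\lct(f)\leq1/r$, so the first
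inequality of Corollary \ref{C} is an equality. The monomial valuations
with weights $(1,\varepsilon,\dots,\varepsilon)$, as $\varepsilon\to0$,
show that the constant in the second is optimal too.
\end{itemize}
\end{example}

\begin{remark}
The factor $h$ cannot be lowered independently of the dimension either,
as a standard example shows. Let $I$ be the ideal of the union of the
coordinate subspaces of codimension $h$ in $\A^d$. Then
$(z_1\cdots z_d)^k\in I^{(hk)}$, while $I$ has order $d-h+1$ at the
origin. So $I^{(hk)}\subseteq\overline{I^n}$ forces
$hk/n\geq h(d-h+1)/d$, which tends to $h$ as $d\to\infty$.

We do not know whether the product $h/\theta$ is optimal when $h>1$ and
$\theta<1$ at the same time. Nor do we know whether the shift by $d-1$ in
the second statement of Theorem \ref{A} can be dropped, as it can at a
smooth point.
\end{remark}

\subsection{Positive characteristic}

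Let $R$ now be the local ring of a closed point on a $d$-dimensional
normal variety over an algebraically closed field of characteristic
$p>0$, and assume that $R$ is strongly $F$-regular. The letter $q$
denotes a power of $p$. An additive map $\varphi:R\to R$ is
\textit{$q^{-1}$-linear} if $\varphi(a^qg)=a\varphi(g)$ for all $a,g\in R$.
An element $g$ \textit{splits at level $q$} if $\varphi(g)$ is a unit for
some such map. The $F$-pure threshold of an $\frm$-primary ideal $\frc$
is
\[
\fpt(\frc)=\lim_{q\to\infty}\frac1q
\max\{N\mid\text{some element of $\frc^N$ splits at level }q\}.
\]
Following \cite{LLX} and \cite{TT}, one replaces $\theta$ by
\[
\theta_F\ =\ d^{-d}\inf\big\{\fpt(\frc)^d\,e(\frc)\ \big|\
\frc\text{ is $\frm$-primary}\big\},
\]
which is again a positive number.

\begin{theorem}\label{charp}
Theorem \ref{A} holds for $R$, with $\theta_F$ in place of $\theta$.
\end{theorem}

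\begin{proof}
Let $0\neq f\in I^{(m_0)}$, and fix a rational number $c>h/m_0$. We begin
with the analogue of Lemma \ref{skoda}, arguing as in \cite{HH2}. At each
associated prime $P$, the ideal $IR_P$ has a reduction with $h$
generators. Hence $I^{hq+N_0}R_P\subseteq I^{[q]}R_P$ for some $N_0$
independent of $q$. For $q\gg0$ it follows that
$f^{\lceil cq\rceil}\in I^{[q]}R_P$ for all such $P$, and so
\begin{equation}\label{frob}
\varphi\big(f^{\lceil cq\rceil}R\big)\subseteq I
\qquad\text{for every $q^{-1}$-linear map }\varphi .
\end{equation}

Fix an arc $\gamma$ admissible for $f$, use the notation of
\S\ref{family}, and put $b=\gamma(I)$. We claim that Proposition
\ref{threshold} holds with $\fpt$ in place of $\lct$. Fix $m\geq1$ and
$0<y<b/(d+1)$, and put
\[
j=\lfloor my\rfloor,\qquad N=\lceil(d+1)q/m\rceil .
\]
Take $q$ so large that (\ref{frob}) holds and $jN<bq$. It is enough to
show that no element of $\frc_m(y)^N$ splits at level $q$. Since $1$
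splits, this will also show that $\frc_m(y)$ is a proper ideal.

Suppose that $g\in\frc_m(y)^N$ and that $\varphi(g)$ is a unit. Lift $g$
to an element $G\in(\frb_m:t^j)^N$, and write $jN=uq+\ell$ with
$0\leq\ell<q$. Then $u<b$. Every element of $V$ is uniquely of the form
$\sum_{i=0}^{q-1}a_i^qt^i$ with $a_i\in V$; let $\tau:V\to V$ send it to
$a_\ell$. Thus $\tau(t^\ell)=1$ and $\tau(t^{\ell+1}V)\subseteq tV$. As
the ground field is perfect, $\varphi\otimes\tau$ extends to a
$q^{-1}$-linear map $\Psi:S\to S$. We have
$\Psi(t^\ell G)\equiv\varphi(g)$ modulo $t$, and therefore
\[
\Psi(t^{jN}G)\ =\ t^u\cdot(\text{unit}).
\]
On the other hand, $mN\geq(d+1)q$, so
\[
t^{jN}G\ \in\ \frb_{mN}\ \subseteq\ \frp^{(dq)}+f^{\lceil cq\rceil}S .
\]
Now $\Psi(\frp^{(dq)})\subseteq\frp$, because
$\frp^{dq}S_\frp\subseteq\frp^{[q]}S_\frp$. Also
$\Psi(f^{\lceil cq\rceil}S)\subseteq IS$, by (\ref{frob}). Hence
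$t^u\in\frp+IS=\frp+t^bS$. This contradicts $u<b$, and proves the claim.

Proposition \ref{upper} is valid in any characteristic. So the argument
for (\ref{arcineq}) now gives $\theta_F\,\gamma(I)\leq c\,\gamma(f)$. Let
$c$ decrease to $h/m_0$ and apply Lemma \ref{curve} with $k=1$. We find
that $f\in\overline{I^n}$ whenever $m_0\geq hn/\theta_F$. Finally,
$\overline{I^{n+d-1}}\subseteq I^n$ by the tight closure form of the
Brian\c{c}on--Skoda theorem \cite{HH1}, since all ideals of $R$ are
tightly closed.
\end{proof}

\begin{remark}
On smooth varieties, lower bounds for the colength of an ideal whose
multiplier ideal omits a given power of a coordinate were proved by de
Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}, using degeneration to
monomial ideals. The slicing in \S\S2--3 plays the same role on
$X\times C$, where such a degeneration is not available.
\end{remark}

\end{document}
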